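\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Tight I/O Lower Bound for Exact Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading term of the I/O cost of exact softmax attention is determined for all algorithms that do not recompute exponentials. Earlier lower bounds hold up to an unspecified constant and assume that every entry of $QK^T$ is computed. This paper assumes nothing about which intermediate quantities are formed. For sequence length $N$, head dimension $d\to\infty$, and fast memory of size $d^2\ll M\ll Nd$, the cost is $(4+o(1))N^2d^2/M$, and the loop order of FlashAttention-2 attains it. The proof (1) uses the Ax--Schanuel theorem to show that perturbing the exponentials of a correct algorithm perturbs the scores in a known way, and (2) cuts the differentiated algorithm into segments whose cost is a free variable and in which accumulators count as inputs. Weaker bounds are obtained when recomputation is allowed. One of them, $\Omega(N^2/M)$, holds for every exact algorithm and is tight for fixed $d$.
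\end{abstract}

\section{Introduction}

Attention dominates the cost of a Transformer on long inputs. Its speed depends heavily on the traffic between a small fast memory and a large slow memory. FlashAttention~\cite{flash1,flash2} was designed to reduce that traffic, and it is natural to ask how much further the reduction can go.

Throughout, $N$ is the sequence length, $d$ is the head dimension, and $M$ is the number of words of fast memory. FlashAttention moves $O(N^2d^2/M)$ words, and its authors asked for a matching lower bound in terms of $M$. Saha and Ye~\cite{sahaye} proved one for $M\ge d^2$, up to a constant factor, for algorithms that explicitly compute the score matrix $QK^T$. The scores are not part of the output, however. An algorithm could, for example, exponentiate pieces of the scores and multiply the results. This leaves two questions: can an algorithm gain by avoiding the scores, and what is the constant?

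We answer both questions for exact algorithms that do not recompute exponentials. Nothing is gained to leading order, and the constant is $4$. We follow the plan by which Smith, Lowery, Langou, and van de Geijn~\cite{smith} found the constant for classical matrix multiplication. They rewrite an algorithm so that its accumulators are inputs, cut it into segments of a freely chosen cost $R$, and bound what can be done with $M+R$ inputs. Applying that plan to an arbitrary algorithm takes three new steps.
\begin{enumerate}
\item An arbitrary algorithm has no prescribed operations to count. We perturb its exponentials, show that it then computes attention with biased scores, and count independent biases.
\item It has no recognizable accumulators either. We define them through derivatives, and charge the creation of each to the I/O instruction that retires it. This gives $M+R$ inputs per segment where a direct count gives $2M+R$.
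\item We replace the Loomis--Whitney inequality by an inequality between ranks, which applies to linear combinations of scores.
\end{enumerate}

With recomputation our results are not complete. We prove $\Omega(N^2d^2/M)$ when the repeated exponents are linear combinations of scores. For entirely unrestricted exact algorithms we prove only $\Omega(N^2/M)$. Approximate algorithms are outside the scope of this paper.

\section{Problem Definition and Model of Computation}

\subsection{Problem Definition}

Let $Q,K,V\in\R^{N\times d}$ have rows $q_i,k_j,v_j$. The \emph{scores} are $s_{ij}=q_i\cdot k_j$. The customary factor $1/\sqrt d$ is absorbed into $Q$.

\begin{definition}[Attention]
Let the \emph{mask} $E\subseteq[N]\times[N]$ meet every row. Attention maps $(Q,K,V)$ to the matrix $O$ with rows
\[
o_i=\frac{1}{Z_i}\sum_{j:(i,j)\in E}P_{ij}v_j,
\qquad P_{ij}=e^{s_{ij}},\qquad Z_i=\sum_{j:(i,j)\in E}P_{ij}.
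\]
\end{definition}

The output depends only on differences of scores within a row. Choose one \emph{reference} pair $(i,j_i)\in E$ in each row, and let $I$ be the set of the remaining pairs. Put
\[
n=|I|=|E|-N,\qquad u_{ij}=s_{ij}-s_{ij_i}\quad\text{for }(i,j)\in I.
\]
For full attention $n=N(N-1)$, and for causal attention $n=N(N-1)/2$. Several heads correspond to a block diagonal mask. Attention \emph{with bias} $B\in\R^I$ uses $P_{ij}=e^{s_{ij}+B_{ij}}$ for $(i,j)\in I$.

\subsection{Model of Computation}

A word holds a real number. Fast memory consists of $M$ registers, initially zero. Slow memory is unbounded, holds the input at the start, and must hold the output at the end. There are four types of instructions.
\begin{enumerate}
\item \textbf{Read.} Copy a word of slow memory into a register.
\item \textbf{Write.} Copy a register into slow memory.
\item \textbf{Compute.} Store in a register a real constant, or the result of $+,-,\times,\div,\sqrt{\ },\exp$, or $\log$ applied to registers. Divisors must be nonzero, and arguments of $\sqrt{\ }$ and $\log$ must be positive.
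\item \textbf{Branch.} Continue according to the sign of a register.
\end{enumerate}
An algorithm must halt with the exact output on every input. Its control state and addresses are free. The I/O cost is the number of reads and writes.

An algorithm has countably many execution paths, so some path is taken on a set of inputs of positive measure. The instructions on that path are defined on an open set. Choose a ball in this open set on which the path is taken with positive measure. All computed values are analytic functions on the ball, and by the identity theorem the outputs equal attention throughout it. We call this sequence of instructions, with its ball, a \emph{run}, and write $\IO$ for its I/O cost. Our bounds apply to every run.

The \emph{exponent} $x_h$ of an instruction $h$ is its argument if $h$ is an $\exp$, and its result if $h$ is a $\log$. We write $\hat x_h$ for the result of the $\exp$ or the argument of the $\log$, so that $\hat x_h=e^{x_h}$.

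\begin{definition}[Recomputation]
An $\exp$ or $\log$ instruction is \emph{repeated} if its exponent is a constant plus a rational linear combination of the exponents of other instructions. Otherwise it is \emph{unique}. Let $r$ be the dimension, modulo constants, of the real span of the repeated exponents. A run \emph{does not recompute exponentials} if $r=0$.
\end{definition}

Thus $r=0$ says that no nonconstant exponential is a constant times a product of rational powers of earlier ones. Everything else may be recomputed. Fast matrix multiplication is allowed anywhere, and exponents may be arbitrary computed functions. The online softmax used by FlashAttention has $r=0$, as Section~\ref{sec:attain} shows.

\section{Finding the I/O Lower Bound}

We first transform a run so that it has something to count. We then cut it into segments and bound the count in each.

\subsection{Perturbing the exponentials}

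\begin{theorem}[Ax~\cite{ax}]
Let $x_1,\dots,x_p$ be real analytic functions on a ball, linearly independent over $\Q$ modulo constants. The transcendence degree of $\R(x_1,\dots,x_p,e^{x_1},\dots,e^{x_p})$ over $\R$ is at least $p$ plus the rank of the Jacobian matrix of $(x_1,\dots,x_p)$.
\end{theorem}

\begin{lemma}\label{lem:ax}
If $z_1,\dots,z_m$ are the coordinates on the ball, then under the same hypothesis the field $\R(z,x,e^x)$ has transcendence degree at least $m+p$.
\end{lemma}
\begin{proof}
For all but countably many real $c$, the list $x_1,\dots,x_p,cz_1,\dots,cz_m$ is still independent over $\Q$ modulo constants. Its Jacobian matrix has rank $m$, so Ax's theorem gives the bound $p+2m$. Removing the $m$ functions $e^{cz_a}$ loses at most $m$.
\end{proof}

Give each unique instruction $h$ a parameter $\theta_h$. In the \emph{perturbed run} it returns $\exp(\cdot+\theta_h)$ or $\log(\cdot)-\theta_h$, so that $\hat x_h=e^{x_h+\theta_h}$. Repeated instructions are unchanged. The perturbed run is defined for small $\theta$ on a smaller ball.

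\begin{lemma}\label{lem:perturb}
There is a linear map $\theta\mapsto B(\theta)\in\R^I$, with rational coefficients and of rank at least $n-r$, such that the perturbed run computes attention with bias $B(\theta)$.
\end{lemma}
\begin{proof}
Let $A_t$ be the $\R$-algebra of functions generated by the inputs and the values of the first $t$ instructions, and let $A$ be the last of these algebras. Call an instruction \emph{new} if it is an $\exp$ or $\log$ whose exponent is not a constant plus a rational combination of \emph{earlier} exponents. An instruction that is not new produces a value algebraic over $A_{t-1}$. Together with Lemma~\ref{lem:ax}, this shows that the transcendence degree of $A_t$ is $3Nd$ plus the number of new instructions so far. In particular, each new instruction produces a transcendental value.

\emph{The bias.} By the chain rule, the fraction field of $A$ is closed under partial derivatives. It therefore contains
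\[
e^{u_{ij}}=\frac{\partial O_{i1}/\partial V_{j1}}{\partial O_{i1}/\partial V_{j_i1}}.
\]
If $u_{ij}$ were independent of the exponents, Lemma~\ref{lem:ax} would make the transcendence degree of $A$ larger than it is. Hence
\begin{equation}\label{eq:span}
u_{ij}=c_{ij}+\sum_h\gamma_{ij,h}x_h,\qquad c_{ij}\in\R,\quad\gamma_{ij,h}\in\Q.
\end{equation}
Define $B_{ij}(\theta)=\sum_{h\text{ unique}}\gamma_{ij,h}\theta_h$. If $\alpha\in\R^I$ annihilates the image of $B$, then $\sum\alpha_{ij}u_{ij}$ lies in the real span of the repeated exponents and the constants. The $u_{ij}$ are linearly independent modulo constants, so such $\alpha$ form a space of dimension at most $r$. Thus $B$ has rank at least $n-r$.

\emph{Identities survive.} Let $\tilde A_t$ be the corresponding algebra for the perturbed run. It is a domain of analytic functions of the inputs and $\theta$, and setting $\theta=0$ maps it onto $A_t$. We show by induction that this map is injective. This means that every polynomial identity among the values survives the perturbation.

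If instruction $t$ is new, a polynomial in its value vanishes only when all its coefficients in $A_{t-1}$ vanish, and the induction hypothesis applies.

Otherwise it suffices to show that the perturbed value is algebraic over $\tilde A_{t-1}$, because a surjection between finitely generated domains of equal transcendence degree is injective. This is clear for arithmetic operations and square roots. For an $\exp$ or $\log$ instruction $h$ that is not new, we have two equivalent relations
\[
x_h=c+\sum_{h'}\gamma_{h'}x_{h'},\qquad \hat x_h=e^c\prod_{h'}\hat x_{h'}^{\gamma_{h'}},
\]
with earlier instructions $h'$ and nonzero rational $\gamma_{h'}$. All instructions that occur here are repeated, hence unperturbed, so the two relations are also equivalent in the perturbed run. One of them involves only values in $A_{t-1}$. After clearing denominators in the powers it is a polynomial identity between positive quantities, or a linear identity, so it survives. The other relation then shows that the perturbed value is algebraic.

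\emph{The output.} Identity~\eqref{eq:span} survives. So in the perturbed run
\[
e^{u_{ij}+B_{ij}(\theta)}=e^{c_{ij}}\prod_h\hat x_h^{\gamma_{ij,h}},
\]
which is algebraic over the computed values and specializes to $e^{u_{ij}}$. By the same transcendence degree argument, specialization stays injective when these functions are adjoined. The identity
$o_i(1+\sum_je^{u_{ij}})=v_{j_i}+\sum_je^{u_{ij}}v_j$
therefore survives, with $u_{ij}+B_{ij}(\theta)$ in place of $u_{ij}$.
\end{proof}

\subsection{Segments}

Introduce a matrix $G\in\R^{N\times d}$ with rows $g_i$, and write $y=(Q,K,V,G)$. Let
\[
\Phi(y,\theta)=\sum_i g_i\cdot o_i,
\]
where $o_i$ is the output of the perturbed run. Fix a point $y$ with $(Q,K,V)$ in the ball. All differentials below are taken at $(y,0)$, and $\cY$ denotes the space of directions in $y$.

\begin{definition}[Inputs of a segment]
A \emph{segment} is a contiguous part of the run. Let $\Theta$ be the space of directions of the parameters $\theta_h$ that precede it. Let $\cA$ be the span of the differentials $d(\partial\Phi/\partial\theta_h)$, for the parameters $\theta_h$ inside the segment, restricted to $\cY\oplus\Theta$. Let $\cA_0$ be the subspace of $\cA$ that vanishes on $\Theta$.
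\end{definition}

For a segment that handles a block of scores in the usual way, $\dim\cA_0$ is roughly the number of entries of $Q$, $K$, $V$, and $O$ that it uses. The next lemma plays the role of the fused multiply-add transformation in~\cite{smith}.

\begin{lemma}\label{lem:segments}
For every positive integer $R$, the run can be cut into at most $\IO/R+1$ segments, each with
\[
\dim\cA\le 2M+R\qquad\text{and}\qquad\dim\cA_0\le M+R.
\]
\end{lemma}
\begin{proof}
We may assume that every write goes to an unused cell. Split the perturbed run into steps of four kinds, acting on the register vector $\xi\in\R^M$:
\begin{itemize}
\item a \emph{computation} $\xi\leftarrow\varphi(\xi)$, with $\varphi$ analytic;
\item a \emph{shift} $\xi\leftarrow\xi\pm\theta_he_a$, where $e_a$ is a unit vector;
\item a \emph{read} $\xi\leftarrow\xi+\sigma e_a$ of a cell $\sigma$ into a register that has just been cleared;
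\item a \emph{write} of a register $\xi_a$.
\end{itemize}
A parameter $\theta_h$ is located at its shift step.

Let $\xi_t$ be the register vector after step $t$. Let $\lambda_t\in\R^M$ be the gradient of $\Phi$ with respect to these registers, with the current slow memory held fixed. Both are analytic functions of $(y,\theta)$. At a shift step, $\partial\Phi/\partial\theta_h=\pm e_a\cdot\lambda_t$.

Let $\Theta_t$ be the space of directions of the parameters up to step $t$. Define the \emph{accumulator space}
\[
\cC_t=\{d\xi_t(\eta):\ \eta\in\Theta_t,\ d\sigma(\eta)=0\text{ for every cell }\sigma\text{ written so far}\}\subseteq\R^M .
\]
Define two spaces of linear forms on $\cY\oplus\Theta_t$, and a potential:
\[
\cV_t=\{b\cdot d\xi_t:b\in\R^M\},\qquad
\cW_t=\cV_t+\{b\cdot d\lambda_t:b\in\cC_t\},\qquad
\pi_t=\dim\cW_t-\dim\cV_t.
\]
Let $\cW_t'$ be the restriction of $\cW_t$ to $\cY\oplus\Theta_{t-1}$. The \emph{charge} of step $t$ is
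\[
c_t=\dim(\cW_{t-1}+\cW_t')-\dim\cW_{t-1}.
\]
We claim that $c_t\le1$ and
\begin{equation}\label{eq:charge}
c_t\le\pi_t-\pi_{t-1}+[\text{step $t$ is a read or a write}].
\end{equation}

\emph{Computation.} Here $\cV_t\subseteq\cV_{t-1}$ and $\cC_t=\varphi'\cC_{t-1}$. Differentiating $\lambda_{t-1}=\varphi'(\xi_{t-1})^T\lambda_t$ gives $b\cdot d\lambda_{t-1}\equiv(\varphi'b)\cdot d\lambda_t$ modulo $\cV_{t-1}$. So
\[
\cW_{t-1}=\cV_{t-1}+\{b\cdot d\lambda_t:b\in\cC_t\}\supseteq\cW_t,
\]
and $c_t=0$. The numbers $\pi_{t-1}$ and $\pi_t$ are the ranks of the same set of forms, modulo $\cV_{t-1}$ and modulo the smaller space $\cV_t$. Hence $\pi_t\ge\pi_{t-1}$.

\emph{Shift.} Here $\lambda_t=\lambda_{t-1}$ and $\cC_t=\cC_{t-1}+\R e_a$. The restriction of $\cV_t$ is $\cV_{t-1}$, and $\cW_t'$ is spanned by $\cW_{t-1}$ and the restriction of $e_a\cdot d\lambda_t$. So $c_t\le1$. Restriction maps $\cW_t/\cV_t$ onto $\cW_t'/\cV_{t-1}$, so $\pi_t\ge\pi_{t-1}+c_t$.

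\emph{Read.} Here $\lambda_t=\lambda_{t-1}$ and $\cC_t=\cC_{t-1}$. Both $\cV_t$ and $\cW_t$ arise from their predecessors by adjoining $d\sigma$. So $c_t\le1$ and $\pi_t\ge\pi_{t-1}+c_t-1$.

\emph{Write.} Here $\cV_t=\cV_{t-1}$ and $\cC_t=\{b\in\cC_{t-1}:b_a=0\}$. The vectors $\lambda_{t-1}$ and $\lambda_t$ differ only in coordinate $a$. So $\cW_t$ is a subspace of $\cW_{t-1}$ of codimension at most one. Thus $c_t=0$ and $\pi_t\ge\pi_{t-1}-1$.

This proves the claim. After the last step $\lambda$ is identically zero, so $\pi=0$. Summing \eqref{eq:charge} gives $\sum_tc_t\le\IO$. We can therefore cut the run into at most $\IO/R+1$ segments, each of total charge at most $R$.

Consider a segment that begins after step $t_0$, so that $\Theta=\Theta_{t_0}$. Let $\Sigma$ be the sum of $\cW_{t_0}$ and the restrictions to $\cY\oplus\Theta$ of all $\cW_t$ in the segment. At a shift step $e_a\in\cC_t$, so $\cA\subseteq\Sigma$. By the definition of charge,
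\[
\dim\Sigma\le\dim\cW_{t_0}+R\le M+\dim\cC_{t_0}+R\le 2M+R.
\]
The restriction of $\Sigma$ to $\Theta$ contains that of $\cV_{t_0}$, which has dimension at least $\dim\cC_{t_0}$. The forms in $\Sigma$ that vanish on $\Theta$ thus have dimension at most $M+R$.
\end{proof}

\subsection{The work done in a segment}

For a subspace $L\subseteq\R^{N\times N}$ and an integer $D\ge1$, consider the bilinear functions $(U,W)\mapsto\langle\alpha,UW^T\rangle$ of $U,W\in\R^{N\times D}$, for $\alpha\in L$. Let $J_D(L)$ be the largest dimension that the span of their differentials has at any point. The following inequality is our substitute for that of Loomis and Whitney. It is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
If $J=J_D(L)$, then $\dim L\le J+J^2/(4D^2)$.
\end{lemma}

Call $y$ \emph{generic} if its entries and the numbers $e^{s_{ij}}$, $(i,j)\in E$, are algebraically independent over $\Q$. By Lemma~\ref{lem:ax} applied to the scores, no polynomial relation among them holds identically. So almost every $y$ is generic. We will repeatedly use the fact that a matrix of rational functions over a field attains its largest rank at arguments that are algebraically independent over that field.

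\begin{lemma}\label{lem:work}
Let $y$ be generic, and let $L\subseteq\R^I$ be the image under $B$ of the directions of the parameters inside a segment. If $\dim\cA\le X$ and $\dim\cA_0\le X_0$, then
\[
\dim L\le 6X+\frac{(X_0+2X/d)^2}{16d^2}.
\]
\end{lemma}
\begin{proof}
Let $\cT=B(\Theta)$. Both $L$ and $\cT$ are defined over $\Q$. The derivative of $\sum_ig_i\cdot o_i$ with respect to the bias $B_{ij}$ is
\[
w_{ij}=P_{ij}(\zeta_i+f_i\cdot v_j),\qquad\text{where}\quad f_i=g_i/Z_i,\quad\zeta_i=-f_i\cdot o_i.
\]
By Lemma~\ref{lem:perturb}, we may identify $\cA$ with the space of forms $\sum\alpha_{ij}\,dw_{ij}$, $\alpha\in L$, on $\cY\oplus\cT$. Then $\cA_0$ consists of those that vanish on $\cT$.

We ignore rows that do not meet $I$. Make three birational changes of variables. Replace $g_i$ by $f_i$. Replace the reference weight $P_{ij_i}$ by $\zeta_i$, which is a nonconstant fractional linear function of it. Finally replace the other $P_{ij}$ by $w_{ij}$. It follows that the entries of $q,k,v,f,\zeta,w$ are algebraically independent over $\Q$.

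\emph{Step 1: the variations of $w$.} Consider the following subspaces of $\R^I$. The space $\cS$ consists of the vectors with entries
\[
\delta q_i\cdot k_j+q_i\cdot\delta k_j+\frac{\delta f_i\cdot v_j+f_i\cdot\delta v_j}{\zeta_i+f_i\cdot v_j},
\]
for arbitrary $\delta q,\delta k,\delta f,\delta v$. The spaces $\cR_1$ and $\cR_2$ consist of the vectors with entries $a_i$ and $a_i/(\zeta_i+f_i\cdot v_j)$, respectively, for arbitrary $a\in\R^N$. Put $\cE=\cT+\cR_1+\cR_2$.

Let $\cJ$ be the space of relative variations $(dw_{ij}/w_{ij})$ produced by $\cY\oplus\cT$. A change of bias rescales each $f_i$ and changes each $\zeta_i$, so the variations produced by $\cT$ lie in $\cE$. Rescaling the $g_i$ shows that $\cR_1\subseteq\cJ$. Any $\delta f$ can be obtained by a choice of $\delta g$, so $\cJ+\cR_2=\cS+\cE$.

For a subspace $\mathcal U\subseteq\R^I$, let $\rho(\mathcal U)$ be the rank of the pairing $(\alpha,\eta)\mapsto\sum\alpha_{ij}w_{ij}\eta_{ij}$ on $L\times\mathcal U$. Then $\rho(\cR_1)\le\rho(\cJ)=\dim\cA\le X$. The pairings with $\cR_1$ and $\cR_2$ have entries $\sum_j\alpha_{ij}w_{ij}$ and $\sum_j\alpha_{ij}P_{ij}$. Each of the families $w$ and $P$ is algebraically independent, so $\rho(\cR_2)=\rho(\cR_1)$.

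An $\alpha\in L$ that pairs to zero with $\cE$ gives a form in $\cA_0$. This form is zero exactly when $\alpha$ also pairs to zero with $\cS$. Therefore
\begin{equation}\label{eq:rho}
\rho(\cS+\cE)\le2X,\qquad\rho(\cS+\cE)-\rho(\cE)\le X_0.
\end{equation}

\emph{Step 2: passing to a set of pairs.} Write $\mathcal U|_\Lambda$ for the projection of $\mathcal U$ on a set $\Lambda\subseteq I$ of coordinates. Apply the Cauchy--Binet formula to a nonzero minor of order $\rho(\cE)$ of the pairing on $L\times\cE$. It gives $\rho(\cE)$ coordinates onto which both $L$ and $\cE$ project surjectively. Extend them to a set $\Lambda$ such that the projection $L\to\R^\Lambda$ is bijective.

The spaces $\cS$ and $\cE$ are defined over $\Q(q,k,v,f,\zeta)$, and $w$ is algebraically independent over this field. Replacing $w$ by the indicator vector of $\Lambda$ therefore cannot raise a rank. This replacement turns $\rho(\mathcal U)$ into $\dim\mathcal U|_\Lambda$, and it preserves $\rho(\cE)$ by the choice of $\Lambda$. Define $\kappa(\Lambda)=\dim(\cS+\cE)|_\Lambda-\dim\cE|_\Lambda$. Then \eqref{eq:rho} gives
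\begin{equation}\label{eq:kappa}
\dim(\cS+\cE)|_\Lambda\le2X,\qquad\kappa(\Lambda)\le X_0.
\end{equation}
The number $\kappa(\Lambda)$ is the rank of the standard pairing between $\cS$ and the vectors supported on $\Lambda$ that are orthogonal to $\cE$. So it cannot increase when $\Lambda$ shrinks.

\emph{Step 3: passing to bilinear functions.} Let $U$ and $W$ have rows $(q_i,f_i)$ and $(k_j,v_j)$, so that $D=2d$. Let $\cS_0$ be the projection on $I$ of the space of matrices $\delta U\,W^T+U\,\delta W^T$. In the generators of $\cS$, put $\zeta_i=1$, replace $f$ by $\varepsilon f$ and $\delta v$ by $\delta v/\varepsilon$, and let $\varepsilon\to0$. They become the generators of $\cS_0$. Hence, for every set $\Lambda'\subseteq I$,
\begin{equation}\label{eq:limit}
\dim\cS_0|_{\Lambda'}\le\dim\cS|_{\Lambda'},\qquad
\dim(\cS_0+\cT)|_{\Lambda'}\le\dim(\cS+\cT)|_{\Lambda'}.
\end{equation}

Let $\ell_i$ be the number of pairs of $\Lambda$ in row $i$. Varying $U$ alone shows that $\sum_i\min(\ell_i,2d)\le\dim\cS_0|_\Lambda\le2X$. Obtain $\Lambda'$ from $\Lambda$ by deleting the rows with $\ell_i<2d$. This deletes at most $2X$ pairs and leaves at most $X/d$ rows. Each row contributes at most two dimensions to $\cR_1+\cR_2$, so
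\[
\dim\cE|_{\Lambda'}\le\dim\cT|_{\Lambda'}+2X/d.
\]

Let $L'$ be the space of vectors supported on $\Lambda'$ that are orthogonal to $\cT$. Since $\dim\cT|_{\Lambda'}\le2X$, we have $\dim L'\ge\dim L-4X$. The space $L'$ is defined over $\Q$, so $J=J_{2d}(L')$ is attained at $(U,W)$. By \eqref{eq:kappa} and \eqref{eq:limit},
\[
J=\dim(\cS_0+\cT)|_{\Lambda'}-\dim\cT|_{\Lambda'}\le\kappa(\Lambda')+2X/d\le X_0+2X/d,
\]
and also $J\le2X$. Lemma~\ref{lem:rank} now gives $\dim L\le4X+J+J^2/(16d^2)$, which proves the lemma.
\end{proof}

\subsection{The lower bound}

Fix a generic $y$ and take the segments of Lemma~\ref{lem:segments}. Their spaces $L$ together span the image of $B$, which has dimension at least $n-r$. Lemma~\ref{lem:work} therefore gives
\begin{equation}\label{eq:count}
n-r\le\Big(\frac{\IO}{R}+1\Big)F_R,\qquad
F_R=6(2M+R)+\frac{\big(M+R+2(2M+R)/d\big)^2}{16d^2}.
\end{equation}
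We are still free to choose $R$. When $d$ and $M/d^2$ are large, $R/F_R$ is close to $16d^2R/(M+R)^2$, which is greatest at $R=M$. With that choice
\[
F_M=18M+\frac{(1+3/d)^2M^2}{4d^2},
\]
and we obtain our main result.

\begin{theorem}\label{thm:main}
For every $N$, $d$, $M$, and mask, every run of an exact algorithm for attention satisfies
\[
\IO\ \ge\ \frac{4d^2\,(n-r)}{(1+3/d)^2M+72d^2}-M.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\to\infty$, $M/d^2\to\infty$, and $M/(Nd)\to0$. A run with $r=o(N^2)$, and in particular a run that does not recompute exponentials, has I/O cost at least $(4-o(1))N^2d^2/M$ for full attention and at least $(2-o(1))N^2d^2/M$ for causal attention.
\end{corollary}

\subsection{Algorithms that recompute exponentials}

Theorem~\ref{thm:main} says nothing when $r\ge n$. The usual way to recompute is to evaluate the exponentials of the same scores in several passes. This cannot improve the order of the bound.

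\begin{corollary}\label{cor:scores}
Suppose that every repeated exponent is a constant plus a real linear combination of scores. The unique exponents may be arbitrary. Then
\[
\IO\ \ge\ \frac{4d^2n}{\big((1+3/d)^2+4\big)M+80d^2}-M.
\]
\end{corollary}
\begin{proof}
Cut the run into at most $\IO/M+1$ pieces with at most $M$ reads each. The exponents in a piece are analytic functions of at most $2M$ words. Their differentials therefore span at most $2M$ dimensions at every point of the ball, and the largest Jacobian rank of a family of polynomials is attained on any ball. By Lemma~\ref{lem:rank} with $D=d$, the repeated exponents in the piece span at most $2M+M^2/d^2$ dimensions modulo constants. Thus $r\le(\IO/M+1)(2M+M^2/d^2)$. Add this to \eqref{eq:count} with $R=M$.
\end{proof}

The last bound gives up the factor $d^2$ and needs no hypothesis.

\begin{theorem}\label{thm:all}
Every run of an exact algorithm for attention satisfies
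\[
\IO\ \ge\ \frac{n}{2M}-2M.
\]
This holds even if a Compute instruction may apply any analytic function to the registers.
\end{theorem}
\begin{proof}
Cut the run into at most $\IO/R+1$ pieces with at most $R$ reads and writes each. A piece with $a$ reads and $b$ writes is an analytic map from $M+a$ words to $M+b$ words. Its Jacobian matrix has at most $(M+R/2)^2$ entries.

Evaluate these matrices at a generic input. By the chain rule, each derivative $\partial O_{i1}/\partial V_{j1}$ is a polynomial with integer coefficients in their entries. Ratios of these derivatives give the $n$ numbers $e^{u_{ij}}$, which are algebraically independent over $\Q$. Hence $n\le(\IO/R+1)(M+R/2)^2$. Take $R=2M$.
\end{proof}

\section{Attaining the I/O Lower Bound}\label{sec:attain}

\subsection{Insights}

The count behind Theorem~\ref{thm:main} suggests what an optimal algorithm looks like. A query needs $2d$ words, $d$ for $q_i$ and $d$ for its output. A key also needs $2d$ words, for $k_j$ and $v_j$. The bound allows about $M/(2d)$ pairs for every $2d$ words moved. This rate is reached by filling fast memory with queries and their outputs, and streaming keys and values past them.

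\subsection{An asymptotically optimal blocked algorithm}

The following algorithm has the loop order of FlashAttention-2~\cite{flash2} (see also~\cite{rabe}) and uses the online softmax of~\cite{online}. We include it only to make the constant explicit.

Assume $M\ge2d+5$, and process the queries in blocks of $\beta=\lfloor(M-2)/(2d+3)\rfloor$. For each query in the block, keep $q_i$, an unnormalized output, a running maximum $\mu_i$, a running sum, and one score. Two registers remain for streaming and for temporaries. For each key $j$ that the block needs, do the following.
\begin{enumerate}
\item Read $k_j$ one word at a time and accumulate the scores $s_{ij}$.
\item For the first key of a row, set $\mu_i=s_{ij}$ and use weight $1$. For a later key with $s_{ij}\le\mu_i$, use weight $e^{s_{ij}-\mu_i}$. Otherwise rescale the sum and the output by $e^{\mu_i-s_{ij}}$, set $\mu_i=s_{ij}$, and use weight $1$. Add the weight to the running sum.
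\item Read $v_j$ one word at a time and add it, weighted, to the outputs.
\end{enumerate}
Finally normalize the outputs and write them.

On a fixed execution path, each exponent is the difference between a new score and an earlier score of the same row. The exponents are therefore independent, and $r=0$. For full attention the cost is $2Nd\lceil N/\beta\rceil+2Nd$. For causal attention it is $N^2d/\beta+O(Nd)$. Together with the lower bounds, this gives the following.

\begin{corollary}
In the regime of Corollary~\ref{cor:main}, the least I/O cost of an exact algorithm that does not recompute exponentials is $(4+o(1))N^2d^2/M$ for full attention and $(2+o(1))N^2d^2/M$ for causal attention. For fixed $d$ and $M\ge2d+5$, the least I/O cost of full attention among all exact algorithms is $\Theta(N^2/M+N)$.
\end{corollary}

The second statement uses Theorem~\ref{thm:all} when $M\le N/4$, and the $Nd$ words of output otherwise.

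\subsection{Practical implications}

The first version of FlashAttention~\cite{flash1} keeps keys and values in fast memory. For each such block it reads $Q$, and it reads and writes $O$. Even with the largest possible block, this order costs about $6N^2d^2/M$. Exchanging the loops removes a third of that traffic. Theorem~\ref{thm:main} shows that no further change improves the leading term, unless it recomputes exponentials or gives up exactness.

We have not optimized the term $72d^2$. The constant in the theorem is close to $4$ only when $M$ is much larger than this term. For $M$ near $d^2$, the theorem determines only the order of the cost.

\section{Related Work}

We group earlier work by the strategy of its proofs.

\paragraph{Previous lower bounds on attention.}
Dao et al.~\cite{flash1} ruled out a cost of $o(N^2d^2/M)$ holding for all $M$ at once, by considering $M=\Theta(Nd)$. The closest work to ours is that of Saha and Ye~\cite{sahaye}. They proved the tight order for the standard computational graph. Over large finite fields they also proved $\Omega(\min(N^2d^2/M,N^2))$ for any algorithm that explicitly computes $QK^T$. Their bound allows arbitrary recomputation but needs the scores to be formed. Theorem~\ref{thm:main} restricts recomputation instead and finds the constant, and Theorem~\ref{thm:all} needs neither hypothesis. Bounds of the same order were later shown for pebbling with partial computations~\cite{partial}, and for first and second derivatives of attention~\cite{backward,bob}. Approximation changes the problem: in suitable regimes the polynomial method of Alman and Song~\cite{almansong} has nearly linear I/O cost~\cite{approx}.

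\paragraph{Lower bounds from segments.}
Segment arguments begin with Hong and Kung~\cite{hongkung}. Irony, Toledo, and Tiskin~\cite{irony} combined them with the Loomis--Whitney inequality. Dongarra et al.~\cite{dongarra} improved the constant by assuming fused multiply-adds. Smith et al.~\cite{smith} removed that assumption by transforming the algorithm, and made the cost of a segment a free variable. Lemma~\ref{lem:segments} and the choices of $R$ above adapt these two ideas.

\paragraph{Lower bounds from algebraic arguments.}
The use of reverse-mode derivatives in lower bounds is due to Baur and Strassen~\cite{baur}. Saha, Xu, Ye, and Yu~\cite{hardness} applied it to circuits with $\exp$ and $\log$ gates to bound the arithmetic cost of Transformers. They too differentiate with respect to an additive bias on the scores. In their reduction the bias is an input, whereas Lemma~\ref{lem:perturb} extracts it from the algorithm. Lemma~\ref{lem:rank} is a Jacobian analogue, for arbitrary linear combinations, of bounds on the information needed for entries of a matrix product~\cite{abrahamson,sahaye}. Its proof uses the standard degeneration to a Borel-fixed subspace. Counting algebraically independent coefficients, as in Theorem~\ref{thm:all}, is a classical technique; see for example~\cite{shoup}.

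\section{Conclusion}

Exact attention without recomputed exponentials costs $(4+o(1))N^2d^2/M$ reads and writes when $d\to\infty$ and $d^2\ll M\ll Nd$, whatever intermediate quantities are formed. The loop order of FlashAttention-2 is thus optimal in this class, including its constant. For fixed $d$, it is optimal up to a constant factor among all exact algorithms.

Two questions about recomputation remain open. We do not know whether the constant $4$ persists when exponentials of scores are recomputed. We also do not know whether the factor $d^2$ persists for algorithms that recompute exponentials of other quantities.

\appendix

\section{Largest Dimension for a Given Jacobian Rank}\label{app:rank}

This appendix proves Lemma~\ref{lem:rank}. The differential of $\langle\alpha,UW^T\rangle$ is the pair $(\alpha W,\alpha^TU)$. So $J=J_D(L)$ is the largest rank of the map $\alpha\mapsto(\alpha W,\alpha^TU)$ on $L$. This rank does not change when we extend scalars to $\mathbb C$.

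Consider the set of subspaces of $\mathbb C^{N\times N}$ that have the same dimension as $L$ and satisfy $J_D\le J$. It is nonempty. It is closed in the Grassmannian, since it is an intersection of rank conditions, one for each $(U,W)$. It is invariant under $\alpha\mapsto g\alpha g'^T$ for invertible $g$ and $g'$.

Borel's fixed point theorem~\cite[Theorem~10.4]{borel} states that a connected solvable algebraic group acting on a nonempty complete variety has a fixed point. Our set therefore contains a subspace $L_0$ that is stable under all pairs of invertible upper triangular matrices. Stability under diagonal matrices shows that $L_0$ is spanned by matrix units. Stability under the remaining triangular matrices shows that their positions form a Young diagram: with $(i,j)$ it contains every $(i',j')$ with $i'\le i$ and $j'\le j$.

Let the columns of both $U$ and $W$ be the first $\min(D,N)$ unit vectors, padded with zero columns. The rank of our map on $L_0$ is then the number $H$ of cells that lie in the first $D$ rows or the first $D$ columns. Thus $H\le J$.

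Suppose that the other cells occupy $a$ rows and $b$ columns. Each of these rows has $D$ cells in the first $D$ columns, and each of these columns has $D$ cells in the first $D$ rows. These cells are all distinct, so $H\ge D(a+b)$. We conclude that
\[
\dim L=\dim L_0\le H+ab\le H+\frac{H^2}{4D^2}\le J+\frac{J^2}{4D^2}.
\]

\end{document}
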